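# Growth Laws for the Fragmentation of Trapped Spin-1 Bosons at Strong Rashba Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the fragmentation of harmonically trapped spin-1 bosons grows with the Rashba coupling $\kappa$. For any fixed particle number $N\ge2$, total angular momentum and weak repulsive contact interaction, we prove that the inverse participation ratio of the exact ground state lies between $c\sqrt\kappa/\ln\kappa$ and $C\sqrt\kappa\ln\kappa$. The momenta then align along a common axis, and mean-field theory overestimates the energy by a diverging factor. When the interaction strength $d$ is below about $1/\kappa$, the momenta form an angular crystal instead, and the ratio is of order $(1+d\kappa^2)^{1/4}$. The number of occupied orbitals therefore jumps from about $\kappa^{1/4}$ to about $\kappa^{1/2}$ near $d=1/\kappa$. These exponents do not depend on the spin-dependent interaction. If $N\to\infty$ is taken first in the lowest band, the ratio still diverges, at least as fast as $\ln\kappa$.

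## I. INTRODUCTION

Synthetic spin-orbit coupling [1] has motivated the study of bosons whose kinetic energy is smallest on a ring in momentum space. In a harmonic trap the ring becomes a nearly flat band, and mean-field theory predicts half vortices and skyrmion lattices [2,3]. Chen *et al.* [4] explained these phases with a model on the ring, in which momenta separated by an angle $\theta$ repel with a potential proportional to $1/|\sin\theta|$. That approximation fails for parallel and antiparallel momenta. A ring reduction has also been used for electrons in Rashba quantum dots [5].

Conservation of angular momentum tends to fragment a trapped condensate [6]. Song *et al.* [7] studied this effect for spin-1 Rashba bosons by exact diagonalization. They observed that the inverse participation ratio rises with the spin-orbit coupling, and that its peaks are lower for ferromagnetic interactions. For spin-1/2 bosons, diagonalization revealed strongly correlated ground states [8,9]. Xu, Yu and Zhang [9] argued that a small cluster can avoid the leading, logarithmically large part of the interaction, and noted that further terms are needed to determine the ground state. For the homogeneous electron gas, Berg, Rudner and Kivelson [10] argued that short-range repulsion favors anisotropic wave packets with aligned momenta.

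Does the fragmentation saturate as the coupling grows? If not, what law does it obey, and what correlations produce it? To our knowledge, these works give no growth law.

We answer these questions by proving upper and lower bounds on the exact ground state, with matching exponents. The main tool is a controlled version of the ring model of Ref. [4]. Our trial state at strong coupling adapts the idea of Ref. [10] to trapped bosons.

Section II treats the spectrum and the interaction. Section III proves the growth laws at fixed particle number. Section IV treats large particle number, and Sec. V concludes.

## II. ENERGY SPECTRUM

### A. Single-particle Orbitals

We use trap units and write $L=\ln\kappa$, with $\kappa$ large throughout. The single-particle Hamiltonian is
$$h=\tfrac12\mathbf p^2+\kappa(p_xS_x+p_yS_y)+\tfrac12\mathbf x^2-\text{const},\tag{1}$$
where the constant makes the lowest eigenvalue zero. Let $\Psi_m$ be the lowest eigenstate with $J_z=m$, and $\epsilon_m$ its energy.

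Write $\mathbf p=p\,\mathbf n(\theta)$ with $\mathbf n=(\cos\theta,\sin\theta)$. The lower helicity spinor is $\chi(\theta)=\frac12(e^{-i\theta},-\sqrt2,e^{i\theta})^T$. Let $G(a)$ be the $L^2$-normalized restriction of $e^{-a^2/2}$ to $|a|\le L$. Following Ref. [4], we map functions on the circle isometrically to orbitals:
$$\widehat{Uf}(\mathbf p)=p^{-1/2}G(p-\kappa)f(\theta)\chi(\theta).$$
In position space,
$$Uf(\mathbf x)=\frac1{2\pi}\iint\sqrt p\,G(p-\kappa)f(\theta)\chi(\theta)e^{ip\,\mathbf n\cdot\mathbf x}\,dp\,d\theta,\qquad \|Uf\|_\infty\le C\sqrt\kappa\,\|f\|_1.\tag{2}$$
The exact counterpart of $U$ is the isometry $W$ that sends $e_m=e^{im\theta}/\sqrt{2\pi}$ to $\Psi_m$, for $|m|\le\kappa$. We also need the weight $\Omega(\mathbf p)=1+(p-\kappa)^2$.

**Lemma 1.** *With suitable phases of the $\Psi_m$, on the modes $|m|\le\kappa$,*
$$\epsilon_m=\frac{m^2}{2\kappa^2}+O(\kappa^{-2}),\qquad \|\Omega^{1/2}(W-U)\|\le C/\kappa.\tag{3}$$
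*All other eigenstates of $h$ have energy at least $1/3$, and $\Omega+\mathbf x^2\le C(1+h)$.*

*Proof.* In the sector $J_z=m$, write the momentum wave function as $(2\pi p)^{-1/2}e^{i\theta(m-S_z)}u(p)$. Up to a constant independent of $m$, $h$ acts on $u$ as
$$k_m=-\tfrac12\partial_p^2+\tfrac12(p-\kappa)^2+\kappa p(1+S_x)+\frac{(m-S_z)^2-1/4}{2p^2}.$$
Localize smoothly to $p\le\kappa/2$ and $p\ge\kappa/4$, at a cost $O(\kappa^{-2})$. On the first region $k_m\ge\kappa^2/8$, because $-\Delta_{\mathbf p}\ge0$. On the second,
$$k_m\ge-\tfrac12\partial_p^2+\tfrac12(p-\kappa)^2+\tfrac14\kappa^2(1+S_x)-2\kappa^{-2}.$$
By the min-max principle, the second eigenvalue of $k_m$ is at least $3/2-O(\kappa^{-2})$.

Let $u_0$ be the normalized Gaussian $e^{-(p-\kappa)^2/2}\chi(0)$, smoothly cut off at $|p-\kappa|=\kappa/2$. Put $z=1/2+m^2/2\kappa^2\le1$. Then $\|(k_m-z)u_0\|=O(1/\kappa)$. Also $\langle u_0,k_mu_0\rangle=z+O(\kappa^{-2})$, since the means of $p-\kappa$ and $S_z$ vanish.

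The gap above $z$ is at least $1/2-o(1)$. Temple's inequality [11] therefore gives the lowest eigenvalue as $z+O(\kappa^{-2})$. The spectral theorem puts its eigenvector within $O(1/\kappa)$ of $u_0$ in the form norm of $1+k_m$. This norm controls the $\Omega$-weighted norm, because $\kappa\,\mathbf p\cdot\mathbf S\ge-\kappa p$. Changing the cutoff to $|p-\kappa|\le L$ costs less than any power of $\kappa$. Since $U$, $W$ and $\Omega$ preserve $m$, the operator bound in Eq. (3) follows.

For $|m|\ge1$, $k_m$ increases with $|m|$. So sectors with $|m|>\kappa$ lie above $1-o(1)$, while the overall minimum is $1/2+O(\kappa^{-2})$. The remaining claims follow, the last one again from $\kappa\,\mathbf p\cdot\mathbf S\ge-\kappa p$. ∎

### B. Weakly Interacting Bosons

A contact interaction in two dimensions needs a cutoff. We keep any set of joint eigenstates of $h$ and $J_z$ that includes $\{\Psi_m:|m|\le\kappa\}$ and has energies at most a fixed $\Lambda\ge1$. This covers the lowest-band approximation and allows higher radial bands. On the symmetric $N$-particle space built from these orbitals, the Hamiltonian of Ref. [7] is
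$$H=\sum_ih_i+d\sum_{i<j}\delta(\mathbf x_i-\mathbf x_j)\,(1+r\,\mathbf S_i\cdot\mathbf S_j).\tag{4}$$
In the notation of Ref. [7], $d=d_0$ and $r=d_2/d_0$. We assume $0<d\le1$ and $-1<r<1/2$, so that both scattering channels are repulsive.

A normalized state decomposes orthogonally as $\Psi=W^{\otimes N}F+\Psi^\perp$, where $F(\theta_1,\dots,\theta_N)$ is symmetric. Put
$$T=\Big\langle\Psi,\sum_ih_i\Psi\Big\rangle,\qquad \tau=T+\kappa^{-2},\qquad \langle g\rangle=\int g\,|F|^2.$$
Lemma 1 gives
$$\kappa^{-2}\|F\|_{H^1}^2+\|\Psi^\perp\|^2\le C\tau,\qquad \|(\Omega_1\Omega_2)^{1/2}(\Psi-U^{\otimes N}F)\|^2\le C\tau.\tag{5}$$

Let $\Gamma=(1+r)\mathcal P_2+(1-2r)\mathcal P_0$, where $\mathcal P_S$ projects a pair on total spin $S$. The energy of $\Psi$ is $T+d\binom N2V[\Psi]$, with
$$V[\Phi]=\int\|\Gamma^{1/2}\Phi(\mathbf x,\mathbf x)\|^2d^2x=\int\|\Gamma^{1/2}A(\mathbf P)\|^2d^2P,\qquad A(\mathbf P)=\frac1{2\pi}\int\hat\Phi(\mathbf p,\mathbf P-\mathbf p)\,d^2p.$$
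The norms include the coordinates of particles $3,\dots,N$.

For $P<2\kappa$, write $P=2\kappa\cos(\theta_P/2)$ and $s=\sin\theta_P$. Set $s=0$ for $P\ge2\kappa$. For a weight $0\le w(s)\le1$, define $V_w$ by inserting $w(s)$ in the $\mathbf P$ integral. Then $V_w^{1/2}$ is a seminorm, $V_w$ is additive in $w$, and $V_w\le V$. Inside $\langle\cdot\rangle$, the letter $s$ means $|\sin\theta_{12}|$, where $\theta_{12}=\theta_1-\theta_2$.

We need the geometry of $\mathbf p_1+\mathbf p_2=\mathbf P$ with $p_i=\kappa+a_i$. Suppose that $|a_i|\le c_0\kappa s^2$, with $c_0$ a small constant, and put $|a|=|a_1|+|a_2|$. The cosine rule shows that there are two mirror-image solutions, whose opening angle $\vartheta$ satisfies
$$|\sin^2\vartheta-s^2|\le C|a|/\kappa\le s^2/2.$$
On the branch $\theta_2-\theta_1=\vartheta$, differentiation at fixed $\mathbf P$ gives
$$d\theta_1=-\frac{\cos\vartheta\,da_1+da_2}{p_1\sin\vartheta},\qquad d\theta_2=\frac{da_1+\cos\vartheta\,da_2}{p_2\sin\vartheta}.\tag{6}$$
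The Jacobians are $d^2p=da_1da_2/\sin\vartheta$ at fixed $\mathbf P$, and $d^2P=p_1p_2\sin\vartheta\,d\theta_1d\theta_2$ at fixed $a_i$. Define
$$\delta^2=\frac{L}{c_0\kappa}.$$
For $s\ge\delta$, these formulas hold on the whole support of $G(a_1)G(a_2)$.

The angular pair potential is
$$v(\theta)=\frac{(1+r)\left(1+4\cos^2\frac\theta2+\cos^4\frac\theta2\right)+2(1-2r)\sin^4\frac\theta2}{3\pi|\sin\theta|}.\tag{7}$$
At $r=0$ it agrees with Eq. (30) of Ref. [4].

**Lemma 2.** *Every $\Phi$ satisfies*
$$V[\Phi]\le C\kappa\,\langle\Phi,\Omega_1\Omega_2\Phi\rangle.\tag{8}$$
*Suppose that $w$ vanishes for $s<\delta$ and that $w\le Ms^3$. Then $V_w[\Phi]\le CM\langle\Phi,\Omega_1\Omega_2\Phi\rangle$, and for symmetric $F$,*
$$\left|V_w[U^{\otimes N}F]^{1/2}-\langle wv_\kappa\rangle^{1/2}\right|\le C\sqrt M\,\kappa^{-1}\|F\|_{H^1}.\tag{9}$$
*Here $v_\kappa=v(\theta_{12})[1+O(1/\kappa s^2)]$, and $c/s\le v_\kappa\le C/s$ for $s\ge\delta$.*

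*Proof.* By Cauchy–Schwarz,
$$\|A(\mathbf P)\|^2\le I(\mathbf P)\int\Omega_1\Omega_2\|\hat\Phi\|^2d^2p,\qquad I(\mathbf P)=\int\frac{d^2p}{\Omega(\mathbf p)\Omega(\mathbf P-\mathbf p)}.$$
We always have $I\le\int\Omega^{-2}\le C\kappa$, which proves Eq. (8).

For $s\ge\delta$, put $\rho=c_0\kappa s^2\ge1$. The region $|a_1|,|a_2|\le\rho$ contributes at most $C/s$ to $I$. By Cauchy–Schwarz, the rest contributes at most $C(\kappa\rho^{-3})^{1/2}\kappa^{1/2}\le C/s^2$. Hence $wI\le CM$, which proves the second bound.

For $\Phi=U^{\otimes N}F$, particle exchange combines the two branches:
$$A=\frac1{2\pi}\iint\frac{G(a_1)G(a_2)}{\sqrt{p_1p_2}\,\sin\vartheta}\,\mathcal F(\theta_1,\theta_2)\,da_1da_2,\qquad \mathcal F=F\,(\chi_1\otimes\chi_2+\chi_2\otimes\chi_1),\tag{10}$$
with $\chi_i=\chi(\theta_i)$. Let $A_0$ be the result of freezing $\mathcal F$ at its value for $a_1=a_2=0$. Since $(\int G)^2=2\sqrt\pi$ up to a negligible error, $A_0$ equals that value times $[1+O(1/\kappa s^2)]/(\sqrt\pi\,\kappa s)$. This factor is positive and comparable to $1/\kappa s$.

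The spinor $\chi_1\otimes\chi_2+\chi_2\otimes\chi_1$ has squared norm $2+2\cos^4(\theta_{12}/2)$, of which $\frac43\sin^4(\theta_{12}/2)$ lies in the singlet channel. Changing variables from $\mathbf P$ to the half torus $0<\theta_2-\theta_1<\pi$ thus gives $\int w\|\Gamma^{1/2}A_0\|^2d^2P=\langle wv_\kappa\rangle$.

By Eq. (6),
$$\|A-A_0\|\le\frac C{\kappa^2s^2}\iint G(a_1)G(a_2)\,|a|\int_0^1\|\nabla\mathcal F\|_{(ta_1,ta_2)}\,dt\,da_1da_2.$$
At fixed $(ta_1,ta_2)$, the same change of variables gives
$$\int w\,\kappa^{-4}s^{-4}\|\nabla\mathcal F\|^2d^2P\le CM\kappa^{-2}\|F\|^2_{H^1}.$$
Minkowski's inequality now yields Eq. (9). ∎

Combining Lemma 2 with Eq. (5), every normalized state obeys
$$\left|V_w[\Psi]^{1/2}-\langle wv_\kappa\rangle^{1/2}\right|\le C\sqrt{M\tau}.\tag{11}$$
This estimate excludes nearly collinear momenta. For those we use the one-dimensional Poincaré inequality in $\theta_1$, on intervals of length $O(\delta)$:
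$$\langle1_{s<\delta}\rangle\le C\langle1_{\delta\le s\le2\delta}\rangle+C\delta^2\kappa^2\tau.\tag{12}$$

## III. FRAGMENTED STATE

### A. Occupation Numbers at Fixed Total Angular Momentum

Let $\nu_1\ge\nu_2\ge\cdots$ be the eigenvalues of the one-body density matrix, normalized to sum to one. The inverse participation ratio of Ref. [7] is $R=1/\sum_k\nu_k^2$. We also use $D$, the least number of natural orbitals that together hold half of the particles. Cauchy–Schwarz gives $R\le4D$.

Let $\mathcal V=\sum_{i<j}v(\theta_i-\theta_j)$, and let $\mathcal V_0$ be its minimum.

**Theorem 1.** *Fix $N\ge2$, an integer $J$, $r$ and $\Lambda$. All constants below depend only on these. For large $\kappa$, every ground state $\Psi$ of $H$ in the sector $J_z=J$, with energy $E$, has the following properties.*

*(i) Angular crystal. If $d\le c_1/(\kappa L)$, then with $\lambda=1+d\kappa^2$,*
$$E=d\,\mathcal V_0+O(\sqrt\lambda/\kappa^2),\qquad c\lambda^{1/4}\le R\le4D\le C\lambda^{1/4}.$$

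*(ii) Nematic state. If $d\ge C_1L^2/\kappa$, then*
$$\frac c{\kappa L}\le E\le\frac{CL^2}\kappa,\qquad \frac{c\sqrt\kappa}L\le D\le C\sqrt\kappa\,L,\qquad \langle\Psi,\sin^2\theta_{12}\,\Psi\rangle\le\frac{CL^2}{\kappa d}.$$
*If also $d\ge L^{3/2}\kappa^{-3/4}$, in particular if $d$ is fixed, then*
$$\frac{c\sqrt\kappa}L\le R\le C\sqrt\kappa\,L.$$

*The same statements hold for an absolute ground state that is an eigenstate of $J_z$.*

The last sentence needs no separate proof. The trial states below can be taken with $J=0$, and no other step uses the value of $J$.

The next lemma converts angular correlations into fragmentation.

**Lemma 3.** *Let $\Psi$ be an eigenstate of $J_z$ with $T<1/3$. Then $D\le C\kappa\sqrt\tau$.*

*Suppose also that $\langle\min\{\operatorname{dist}(\theta_{12},Z),\rho\}^2\rangle\le b^2$ for a fixed finite set $Z$, with $\rho=\infty$ allowed. Put $q=b^2/\rho^2+\tau$. Then*
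$$\nu_1+\dots+\nu_K\le C(Kb+q),\qquad 1/R\le C(b+q^2).\tag{13}$$

*Proof.* The mean single-particle energy is $T/N\le T/2$, so orbitals of energy at most $T$ hold at least half of the particles. By Lemma 1 there are at most $C\kappa\sqrt\tau$ of them. Equally many leading natural orbitals hold at least as much.

Next split $F=F'+F''$, where $F'$ is the part with $\operatorname{dist}(\theta_{12},Z)\le\rho$. Then $\|F''\|^2\le b^2/\rho^2$. For every $m$, Cauchy–Schwarz in $\theta_1$ gives
$$\Big\|\int\overline{e_m(\theta_1)}F'\,d\theta_1\Big\|^2\le\frac1{2\pi}\int\frac{d\theta}{b^2+\operatorname{dist}(\theta,Z)^2}\;\int(b^2+\operatorname{dist}^2)|F'|^2\le|Z|\,b.$$
So the probability $\pi_m$ that particle 1 has angular momentum $m$ satisfies $\pi_m\le3|Z|b+q_m$. Here $q_m\ge0$ comes from $F''$ and $\Psi^\perp$, and $\sum_mq_m\le Cq$.

The density matrix is block diagonal in $m$, with block traces $\pi_m$. Any $K$ eigenvalues lie in at most $K$ blocks, which proves the first bound. The second follows from $\sum_k\nu_k^2\le\sum_m\pi_m^2$ and $\pi_m^2\le6|Z|b\,\pi_m+4q_m^2$. ∎

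### B. Angular Crystal

We prove part (i). Here $d\le1/\kappa$ and $\lambda\le\kappa$.

**Convexity.** On $(0,\pi)$, Eq. (7) is a combination with positive coefficients of
$$\frac1{\sin\theta},\qquad \cot\frac\theta2,\qquad 2\cot\frac\theta2-\sin\theta,\qquad 2\tan\frac\theta2-\sin\theta.$$
All four are convex, and the first has second derivative at least one. By symmetry, $v''\ge c$ on $(\pi,2\pi)$ as well.

The conditions $\sin(\theta_i-\theta_j)\ne0$ divide the torus into finitely many convex cells. In each cell, $\mathcal V$ diverges at the boundary and is uniformly convex transverse to rigid rotations. Each cell therefore has one minimizer up to rotation. Let $Z$ be the finite set of values of $\theta_{12}$ at these minimizers. Then, for a small enough $c>0$,
$$\min\{\mathcal V,\mathcal V_0+1\}\ge\mathcal V_0+c\operatorname{dist}(\theta_{12},Z)^2.\tag{14}$$

**Lower bound.** For a small constant $s_0$, take
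$$w_1=1_{s\ge s_0},\qquad w_2=(s/s_0)\,1_{\delta\le s<s_0}.$$
Their constants $M$ are $s_0^{-3}$ and $1/(s_0\delta^2)$. Equations (11) and (12), together with $\delta^{-2}+\delta^2\kappa^2\le C\kappa L$, give
$$V_{w_1}\ge\langle v1_{s\ge s_0}\rangle-C\sqrt\tau,\qquad V_{w_2}\ge\frac{c'}{s_0}\langle1_{s<s_0}\rangle-C\kappa L\tau,$$
where $c'$ does not depend on $s_0$. Fix $s_0$ so that $c'/s_0\ge\mathcal V_0+1$.

Now use $V\ge V_{w_1}+V_{w_2}$, sum over pairs, and apply Eq. (14):
$$E\ge T+d\,\mathcal V_0\|F\|^2+cd\langle\operatorname{dist}(\theta_{12},Z)^2\rangle-Cd\sqrt\tau-Cd\kappa L\tau.$$
We have $\|F\|^2\ge1-C\tau$ and $Cd\sqrt\tau\le\tau/4+C^2d^2$. For small $c_1$ it follows that
$$E\ge d\,\mathcal V_0+\tfrac12\tau+cd\langle\operatorname{dist}(\theta_{12},Z)^2\rangle-C\kappa^{-2}.\tag{15}$$

**Upper bound.** Let $\theta^*$ minimize $\mathcal V$. Put $b=b_0\lambda^{-1/4}$ with $b_0$ small, and let $\beta$ be a smooth bump supported in $(-1/4,1/4)$. Consider on the torus the function
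$$e^{iJ\theta_1}\prod_{j=2}^N\beta\!\left(\frac{\theta_j-\theta_1-\theta_j^*+\theta_1^*}b-(j-1)\right).$$
Up to a rotation, the points of its support have the form $\theta^*+b\zeta$ with $\zeta$ bounded and $\zeta_1<\dots<\zeta_N$.

Its $N!$ permuted copies have disjoint supports. Indeed, for small $b_0$, a permutation taking one support point to another must preserve the rotation orbit of $\theta^*$. It must then preserve the order of $\zeta$, so it is the identity.

Let $F$ be the normalized sum of the copies. It has angular momentum $J$, and $\|F\|_{H^k}\le C_kb^{-k}$. On its support, $\mathcal V\le\mathcal V_0+Cb^2$ and $s\ge s_1$ for a constant $s_1>0$. Since $b\ge c\kappa^{-1/4}$, discarding the modes $|m_i|>\kappa$ changes $F$ by less than any power of $\kappa$. Applying $W^{\otimes N}$ then gives a trial state with $T\le C\sqrt\lambda/\kappa^2$.

For $U^{\otimes N}F$, the amplitude $A(\mathbf P)$ vanishes unless $s\ge s_1/2$. So Eq. (9) applies to the full $V$, with $w=1_{s\ge s_1/2}$. By Eqs. (3) and (8), replacing $U$ by $W$ changes $V^{1/2}$ by $O(\kappa^{-1/2})$. Hence
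$$E\le C\sqrt\lambda/\kappa^2+d\,(\mathcal V_0+Cb^2+C\kappa^{-1/2})\le d\,\mathcal V_0+C\sqrt\lambda/\kappa^2.\tag{16}$$

**Occupations.** Equations (15) and (16) give the stated energy, and also $\tau\le C\sqrt\lambda/\kappa^2$. Lemma 3 then gives $D\le C\lambda^{1/4}$.

If $d\kappa^2\ge1$, the same two equations give $\langle\operatorname{dist}(\theta_{12},Z)^2\rangle\le C\lambda^{-1/2}$. Equation (13) with $\rho=\infty$ then gives $R\ge c\lambda^{1/4}$. If $d\kappa^2<1$, this bound follows from $R\ge1$. ∎

### C. Nematic State

We prove part (ii). The trial state places the particles in narrow parallel beams that do not meet.

**Beams.** Put $B=N+3$, $\Theta=(\kappa L)^{-1/2}$ and $\sigma=\lceil B\sqrt\kappa\,L\rceil$. Choose integers $\mu_1,\dots,\mu_N$ of size $O(\sigma)$, with sum $J$ and mutual distances at least $3\sigma$. Let $f_j$ be the periodization of $\exp(i\mu_j\theta-\theta^2/2\Theta^2)$. Its Fourier coefficients are $\Theta e^{-\Theta^2(m-\mu_j)^2/2}>0$. We claim that
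$$|Uf_j(\mathbf x)|\le C\kappa^{2-B}\quad\text{whenever}\quad|\mu_j+\kappa x_2|>\sigma,\tag{17}$$
where $\mathbf x=(x_1,x_2)$.

To see this, unfold the angular integral in Eq. (2) to the real line and shift $\theta\to\theta+i\eta$. Choose $\eta$ with the sign of $\mu_j+\kappa x_2$ and with
$$|\eta|=\frac{L}{\sqrt\kappa\,\max(|\mathbf x|,L)}.$$
The spinor stays bounded. The logarithm of the modulus of the exponential factors is
$$\begin{aligned}&-\tfrac12\kappa L(\theta^2-\eta^2)-\eta\mu_j-p\sinh\eta\,(x_2\cos\theta-x_1\sin\theta)\\&\quad\le-\tfrac12\kappa L\theta^2+\tfrac12L+\sqrt\kappa\,L|\theta|-|\eta||\mu_j+\kappa x_2|+o(1)\\&\quad\le-\tfrac14\kappa L\theta^2+\tfrac32L-|\eta||\mu_j+\kappa x_2|+o(1).\end{aligned}$$
The radial integration supplies a factor $C\sqrt\kappa$. There are three cases.

- If $|\mathbf x|\le L$, then $|\eta||\mu_j+\kappa x_2|\ge BL$, which gives Eq. (17).
- If $|\mathbf x|>L$ and $|x_2|\ge|\mathbf x|/2$, this quantity is at least $\sqrt\kappa\,L/4$, which is more than enough.
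- If $|\mathbf x|>L$ and $|x_1|\ge|\mathbf x|/2$, we keep $\theta$ real. Angles $|\theta|>1/4$ are exponentially suppressed, and the others satisfy $|\mathbf n\cdot\mathbf x|\ge L/5$. Shifting the radial contour by $\pm iL/5$ bounds the radial integral, including its end segments, by $C\sqrt\kappa\,e^{-L^2/50}$.

This proves the claim.

**Upper bound.** Discard the modes $|m-\mu_j|>\sigma$ from $f_j$. This changes $f_j$ by $O(\kappa^{-B^2/2})$ in norm, so Eq. (17) survives by Eq. (2). The strips $|\mu_j+\kappa x_2|\le\sigma$ are disjoint, and $\|Uf_j\|\le1$. Therefore
$$\int|Uf_j|^2|Uf_k|^2\,d^2x\le C\kappa^{4-2B}\qquad(j\ne k).$$

Sum $f_1\otimes\dots\otimes f_N$ over permutations and project on total angular momentum $J$. The projection does not increase $V$, which is rotation invariant. The projected function has norm at least $\Theta^N\ge\kappa^{-N}$, because its coefficient at $(\mu_1,\dots,\mu_N)$ is that large. Its normalization $F$ thus satisfies
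$$V[U^{\otimes N}F]\le C\kappa^{4-2B+2N}=C\kappa^{-2}.$$
Equations (3) and (8) give $V[W^{\otimes N}F]\le C/\kappa$. All occupied modes have $|m|\le C\sigma$, so $T\le CL^2/\kappa$. Consequently
$$E\le CL^2/\kappa.\tag{18}$$

**Alignment.** Apply Eq. (11) to the ground state, with $w=\min(s^3/d,s)\,1_{s\ge\delta}$ and $M=1/d$. Since $v_\kappa\ge c/s$,
$$\langle\min(s^2,d)\,1_{s\ge\delta}\rangle\le C(dV[\Psi]+\tau)\le C(E+\kappa^{-2}).\tag{19}$$
The region $s<\delta$ adds at most $\delta^2$, so Eq. (18) gives
$$\langle\min(s^2,d)\rangle\le CL^2/\kappa.\tag{20}$$
We have $s^2\le\min(s^2,d)/d$ and $\|\Psi-U^{\otimes N}F\|^2\le C\tau$. The stated bound on $\sin^2\theta_{12}$ follows.

**Lower bound on the energy.** Since $d\ge\delta^2$, Eq. (19) gives $\delta^2\langle1_{s\ge\delta}\rangle\le C(E+\kappa^{-2})$. Adding Eq. (12),
$$\tfrac12\le\|F\|^2\le C(\delta^{-2}+\delta^2\kappa^2)(E+\kappa^{-2}).$$
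Hence $E\ge c/(\kappa L)$.

**Occupations.** Lemma 3 and Eq. (18) give $R\le4D\le C\sqrt\kappa\,L$. By Eq. (20), the second part of Lemma 3 applies with
$$Z=\{0,\pi\},\qquad \rho=\sqrt d,\qquad b=CL/\sqrt\kappa,\qquad q\le CL^2/(\kappa d).$$
For large $C_1$, the term $Cq$ in Eq. (13) is at most $1/4$, so $D\ge c\sqrt\kappa/L$. If $d\ge L^{3/2}\kappa^{-3/4}$, then $q^2\le Cb$, so $R\ge c\sqrt\kappa/L$. ∎

### D. Roles of the Coupling Strength and the Spin-dependent Interaction

For $d=\kappa^{-\alpha}$, Theorem 1 gives
$$\lim_{\kappa\to\infty}\frac{\ln D}{\ln\kappa}=\begin{cases}1/2,&0\le\alpha<1,\\(2-\alpha)/4,&1<\alpha<2,\\0,&\alpha\ge2.\end{cases}$$
The exponent jumps from $1/4$ to $1/2$ as $\alpha$ decreases through 1. The same limits hold for $R$, except possibly when $3/4<\alpha<1$. They are independent of $r$. The difference between ferromagnetic and antiferromagnetic gases seen in Ref. [7] can therefore affect only prefactors and logarithms.

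At fixed $d$, Eq. (13) gives $\nu_1\le CL/\sqrt\kappa$, so the occupation of every orbital tends to zero.

Mean-field theory fails in this regime. By Lemma 1, every retained orbital $\varphi$ has bounded mean square radius, so $\int|\varphi|^4\ge c$. Every product state therefore has energy at least $cd$. This exceeds the exact energy by a factor of at least $c\kappa d/L^2$.

Both signs of $m$ are essential. The fixed-$J_z$ calculations of Ref. [7] use only $m\ge0$. In that basis Markov's inequality forces $D\le2J/N+1$ for every $\kappa$, so the growth cannot appear.

## IV. GROUND STATE AT LARGE PARTICLE NUMBER

Reference [7] also considers $N\to\infty$ at fixed $\kappa$, where mean-field energies become accurate. The fragmentation is unbounded in this order of limits too.

**Theorem 2.** *Keep only the orbitals $\Psi_m$ with $|m|\le\kappa$. Let $d=g/N$ with $g>0$, and let $|J|\le N\kappa/4$. For large $\kappa$, the ground states in the sector $J$ satisfy*
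$$\liminf_{N\to\infty}R\ge c\,\frac g{1+g}\,\ln\kappa,$$
*where $c>0$ depends only on $r$.*

*Proof.* We first bound the energy. Take $\varphi=Wf$ normalized, where $f$ has Fourier coefficients proportional to $(1-2|m-y|/\kappa)_+$. By continuity, $y$ can be chosen so that the mean of $m$ is $J/N$. The function $f$ is a periodized, modulated Fejér kernel, with $\|f\|_1\le C\kappa^{-1/2}$. Equations (2), (3) and (8) give $V[\varphi\otimes\varphi]\le C$.

Project $\varphi^{\otimes N}$ on the sector $J$. This multiplies the block $m_1+m_2=k$ of its two-body density matrix by $\Pr(X_{N-2}=J-k)/\Pr(X_N=J)$. Here $X_n$ is a sum of $n$ independent copies of $m$. The ratio tends to one by the local central limit theorem. Hence $\limsup E/N\le C(1+g)$, and the ground states satisfy
$$\limsup V[\Psi]\le C(1+1/g).\tag{21}$$

Next we show that $\int|\Psi_m|^4\ge cL$, uniformly in $|m|\le\kappa$. A logarithm of this kind was found for a hard-wall disk in Ref. [9]. Use Eq. (10) with $F=e_m\otimes e_m$, for $2\delta\le\theta_P\le\theta_0$, where $\theta_0$ is a small constant. Adding the two formulas in Eq. (6) gives
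$$|d(\theta_1+\theta_2)|\le Cs\,(|da_1|+|da_2|)/\kappa.$$
So the phase $m(\theta_1+\theta_2)$ differs from its value at $a_i=0$ by at most $Cs|a|$. The spinors change by at most $C|a|/\kappa s\le Cs|a|$. Thus $\|A-A_0\|\le Cs\|A_0\|$, and $\|A\|\ge c/\kappa s$ if $\theta_0$ is small. Integration over $\mathbf P$ gives
$$V[Ue_m\otimes Ue_m]\ge c\int_{2\delta}^{\theta_0}\frac{d\theta}\theta\ge cL.$$
Equations (3) and (8) transfer this bound to $\Psi_m$.

Finally, take any subsequence along which the density matrices converge. The one-particle space is finite dimensional. By the quantum de Finetti theorem [12], the limiting one- and two-body density matrices are averages of $|\varphi\rangle\langle\varphi|$ and $|\varphi\otimes\varphi\rangle\langle\varphi\otimes\varphi|$ over one probability measure $\mu$ on normalized orbitals. The one-body limit is diagonal in $m$, with eigenvalues $\pi_m$. Jensen's inequality gives
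$$\lim V[\Psi]\ge c\int d\mu\int|\varphi|^4\ge c\int\Big(\sum_m\pi_m|\Psi_m|^2\Big)^2\ge cL\sum_m\pi_m^2.$$
Comparison with Eq. (21) completes the proof. ∎

For orientation, Ref. [7] quotes $d_0=0.0647$, $d_2=-0.0006$ for $^{87}$Rb and $d_0=0.0155$, $d_2=0.0006$ for $^{23}$Na. Both satisfy our assumptions on $d$ and $r$. The two scales in Theorem 1, $\kappa\sim d^{-1/2}$ and $\kappa\sim d^{-1}$, are about 4 and 15 for rubidium and about 8 and 65 for sodium. We have not evaluated the $N$-dependent constants, so these numbers indicate scales only.

## V. CONCLUSIONS

The rise of fragmentation with spin-orbit coupling observed in Ref. [7] does not saturate once both signs of the orbital label $m$ are kept. At fixed particle number and interaction, the inverse participation ratio grows as $\sqrt\kappa$ up to one logarithm, in every fixed angular momentum sector and in the absolute ground state. The momenta are then aligned, and the energy is $\kappa^{-1+o(1)}$. For interactions weaker than about $1/\kappa$, the ground state is an angular crystal whose ratio is of order $(1+d\kappa^2)^{1/4}$.

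Three questions remain open. We have not determined the optimal logarithmic factors, or the exact location of the change from crystal to nematic order. For $d=\kappa^{-\alpha}$ with $3/4<\alpha<1$, we have proved the exponent $1/2$ for $D$ but not for $R$. When $N\to\infty$ first, Theorem 2 gives only a lower bound.
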